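# Linkage ideals and the Ext-algebra of parabolic Verma modules for Hermitian symmetric pairs

Claude

*Autonomous unpublished manuscript*

## Introduction

For Hermitian symmetric pairs, the dimensions of the extension groups between parabolic Verma modules have been known since Shelton's work [She88], and Biagioli [Bia04] brought them into product form. To recover the block from these groups one also needs the Yoneda product and the higher multiplications [Kel01].

Klamt [Kla10] and Klamt–Stroppel [KS12] computed this structure for the Levi subalgebra $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ with $n\le2$, and bounded the length of the higher products for all $n$. Eberhardt and Stroppel [ES23] interpreted the Yoneda product, for any parabolic, as a convolution on open Richardson varieties. For Grassmannians they also built a complex computing the groups and announced a dg refinement. To my knowledge, no multiplication table has been published for $n\ge3$.

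This paper determines the algebra and characterises its $A_\infty$-structure for all Hermitian symmetric pairs. The Verma modules are labelled by the weights of a minuscule representation. To two weights $\mu\ge\nu$ we attach the *linkage ideal*
$$I(\mu,\nu)=\bigcap(\beta_1,\dots,\beta_r)$$
in the symmetric algebra $S$ of the root lattice. The intersection runs over all decompositions $\mu-\nu=\beta_1+\dots+\beta_r$ into pairwise orthogonal positive roots. These ideals control the whole structure.

- The **complete intersection theorem** (Theorem 3.1) says that $I=I(\mu,\nu)$ is generated by a regular sequence, and that $S/I$ is the equivariant cohomology of the corresponding open Richardson variety.
- The **product theorem** (Theorem 4.2) identifies $\operatorname{Ext}^*(M(\nu),M(\mu))$ with the exterior algebra on the dual of $I/S_+I$. Every Yoneda product is a wedge product, along linear maps read off from the inclusions $I(\mu,\nu)\subset I(\mu,\kappa)+I(\kappa,\nu)$. The corresponding statement for sheaves holds over $\mathbb Z$.
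- The **rigidity theorem** (Theorem 6.2) says that the dual Koszul complexes of the linkage ideals carry, up to equivalence, exactly one $A_\infty$-structure extending the incidence algebra of the Bruhat order. Its fibre at the origin is the minimal model of the Ext-algebra.

The proofs of these three theorems are uniform in the root system. For Grassmannians and maximal isotropic Grassmannians we make the answer completely explicit. Theorem 5.1 gives a basis in which each product is zero or a basis vector up to sign, and Theorem 7.1 gives a dg model defined by three formulas.

**Structure of the paper:** Part I treats the algebra. Sections 1 and 2 fix the setting, Section 3 contains the geometry, and Sections 4 and 5 compute the products. Part II treats the $A_\infty$-structure, in general in Section 6 and explicitly in Section 7. Section 8 lists what is left open.

# Part I. Algebra structure

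## 1. Category $\mathcal O^{\mathfrak p}$ and Schubert cells

### 1.1 Notation

Let $G$ be a simple, simply laced complex group of adjoint type. Fix a maximal torus $T$, positive roots $\Phi^+\subset\Phi$, and the corresponding maximal unipotent subgroups $U^\pm$. We normalise $(\beta,\beta)=2$ for all roots.

Let $\Lambda$ be the set of weights of a minuscule representation of $\mathfrak g$, with weight basis $v_\mu$ and coordinates $p_\mu$. Thus $(\mu,\beta)\in\{0,\pm1\}$, and $\mu-\beta\in\Lambda$ exactly when $(\mu,\beta)=1$. We write $\mu\ge\nu$ if $\mu-\nu$ is a sum of positive roots. This is the Bruhat order on $\Lambda$ [Pro84].

Let $X$ be the closed orbit in the projectivised representation, and denote the point $[v_\mu]$ by $\mu$. Put
$$C_\mu=U^-\mu,\qquad C^\mu=U^+\mu,\qquad d_\mu=\dim C_\mu,\qquad R(\mu,\nu)=C_\mu\cap C^\nu .$$
The last intersection is transversal. It is nonempty exactly when $\mu\ge\nu$, and then it is irreducible of dimension $\ell(\mu,\nu)=d_\mu-d_\nu$ [Ric92].

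The root spaces with $(\kappa,\beta)=-1$ span an abelian subalgebra, which parametrises the chart $\{p_\kappa\neq0\}$. Splitting it into positive and negative roots gives a $T$-equivariant isomorphism
$$\varphi_\kappa:C^\kappa\times C_\kappa\to\{p_\kappa\ne0\},\qquad (e^A\kappa,\,e^B\kappa)\mapsto e^{A+B}\kappa. \tag{1.1}$$
The point $\varphi_\kappa(x,y)$ lies in $U^-x\cap U^+y$. Hence $\varphi_\kappa$ restricts to a $T$-equivariant map
$$m:R(\mu,\kappa)\times R(\kappa,\nu)\to R(\mu,\nu). \tag{1.2}$$

### 1.2 Verma modules as sheaves

The principal block of the parabolic category $\mathcal O^{\mathfrak p}$ belonging to $X$ is equivalent to the category of perverse sheaves constant along the cells $j_\mu:C_\mu\to X$. Its bounded derived category is the derived category of sheaves constructible along these cells [BGS96, §§3.3, 3.5].

We write $M(\mu)$ for the parabolic Verma module corresponding to $j_{\mu!}\mathbb C[d_\mu]$. Let $\nabla_\mu$ be the derived direct image under $j_\mu$ of the constant sheaf, without shift. Verdier duality exchanges $M(\mu)[d_\mu]$ and $\nabla_\mu$, so
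$$\operatorname{Ext}^k(M(\nu),M(\mu))=\operatorname{Hom}\big(\nabla_\mu,\nabla_\nu[k-\ell(\mu,\nu)]\big). \tag{1.3}$$

This setting also covers the two families of Hermitian symmetric pairs that are not simply laced. The block depends only on the Coxeter system and its parabolic subgroup [Soe90]. So $(B_n,B_{n-1})$ may be replaced by $(C_n,C_{n-1})$, whose flag variety is $\mathbb P^{2n-1}$. Likewise $(C_n,A_{n-1})$ may be replaced by $(B_n,A_{n-1})$, whose flag variety is the spinor variety of type $D_{n+1}$. In both cases the Schubert cells agree with those of the larger, simply laced group.

## 2. Linkage ideals

Let $S=\operatorname{Sym}(\mathbb Z\Phi)=H_T^*(\mathrm{pt};\mathbb Z)$, with the roots in degree $2$. Let $S_+$ be the ideal generated by the roots.

**Definition 2.1.** A *frame* for $(\mu,\nu)$ is a set $\Theta$ of pairwise orthogonal positive roots with sum $\mu-\nu$. The *linkage ideal* $I(\mu,\nu)\subset S$ is the intersection of the ideals $(\Theta)$ over all frames. We put $r(\mu,\nu)=\frac12(\mu-\nu,\mu-\nu)$.

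In particular $I(\mu,\mu)=0$, and $I(\mu,\nu)=S$ if $\mu\not\ge\nu$.

**Lemma 2.2.** *Let $\Theta$ be a frame for $(\mu,\nu)$.*

1. *It has $r(\mu,\nu)$ elements, and $(\mu,\beta)=1$, $(\nu,\beta)=-1$ for all $\beta\in\Theta$.*
2. *The only roots in the span of $\Theta$ are those in $\pm\Theta$. Moreover $\Theta$ extends to a basis of $\mathbb Z\Phi$, so $S/(\Theta)$ is a polynomial ring over $\mathbb Z$.*
3. *If $\Theta'$ is a frame for $(\nu,\lambda)$, then the roots of $\Theta$ and $\Theta'$ together are linearly independent.*

*Proof.* (1) The first claim follows from orthogonality, and the second from $(\mu-\nu,\beta)=2$.

(2) Any other root in the span has coefficients in $\{0,\pm\frac12\}$, exactly four of them nonzero. Reflections in $\Theta$ then produce a root $\frac12(\beta_1+\dots+\beta_4)$. Its product with $\mu$ is $2$, which is impossible. So $\Theta$ is a base of the intersection of $\Phi$ with a subspace, and therefore extends to a base of $\Phi$ [Bou68, VI.1.7].

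(3) For $\beta\in\Theta$ and $\beta'\in\Theta'$ we have $1\ge(\nu+\beta,\beta')=1+(\beta,\beta')$. Positive roots with pairwise nonpositive products are linearly independent. ∎

## 3. Equivariant cohomology of Richardson varieties

All cohomology in this section has integer coefficients unless stated otherwise.

**Theorem 3.1 (Complete intersection theorem).** *For $\mu\ge\nu$ the structure map induces an isomorphism*
$$S/I(\mu,\nu)\cong H_T^*(R(\mu,\nu)).$$
*The ideal $I(\mu,\nu)$ is generated by a homogeneous regular sequence of length $r(\mu,\nu)$.*

Fix a simple root $\alpha$. Let $s$ be its reflection, $T_\alpha\subset T$ its kernel, and $u^\pm(t)$ the root subgroups of the corresponding $SL_2$. For a $T$-space $Y$, let $Y^s$ be $Y$ with the action twisted by $s$.

If $(\mu,\alpha)=1$, then $C_\mu\cup C_{\mu-\alpha}$ is stable under $SL_2$. The map
$$[p_\mu:p_{\mu-\alpha}]:C_\mu\cup C_{\mu-\alpha}\to\mathbb P^1 \tag{3.1}$$
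is $SL_2$-equivariant, and its fibre over $[0:1]$ is $C_{\mu-\alpha}$.

### 3.1 Two geometric lemmas

The first lemma is an equivariant form of Deodhar's recursion [Deo85].

**Lemma 3.2.** *Suppose that $(\nu,\alpha)=-1$, and put $\kappa=\nu+\alpha$. There are the following $T$-equivariant isomorphisms.*

1. *If $(\mu,\alpha)=-1$, then $R(\mu,\nu)\cong R(s\mu,\kappa)^s$.*
2. *If $(\mu,\alpha)=0$, then $R(\mu,\nu)\cong\mathbb C\times R(s\mu,\kappa)^s$.*
3. *If $(\mu,\alpha)=1$, then the zero scheme of $p_\kappa/p_\nu$ in $R(\mu,\nu)$ is $\mathbb C\times R(s\mu,\kappa)^s$. Its complement is $T/T_\alpha\times R(\mu,\kappa)$.*

*Proof.* Every $x\in C^\nu$ is uniquely of the form $u^+(t)\dot sy$ with $y\in C^\kappa$. Here $t=p_\kappa/p_\nu$ up to a constant.

In case (1), use (3.1) for the weight $s\mu$. As $t$ varies, the translates $(u^+(t)\dot s)^{-1}C_\mu$ run once through the fibres that make up $C_{s\mu}$. So $x\mapsto y$ is the required isomorphism.

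In case (2) the cell $C_\mu$ is stable under $SL_2$, and we use $x\mapsto(t,y)$.

In case (3), (3.1) shows that $\dot s^{-1}C_\mu=u^+(\mathbb C)\times C_{s\mu}$. Since $C^\kappa$ is stable under $u^+$, this describes the scheme $t=0$. For $t\ne0$ the element $u^-(-1/t)u^+(t)\dot s$ is upper triangular. Hence $x\mapsto(t,u^-(-1/t)x)$ identifies $\{t\neq0\}\subset C^\nu$ with $\mathbb C^\times\times C^\kappa$, and it preserves $U^-$-orbits. ∎

The second lemma compares the two Richardson varieties occurring in case (3).

**Lemma 3.3.** *Suppose that $(\mu,\alpha)=(\kappa,\alpha)=1$ and $R(s\mu,\kappa)\neq\emptyset$. Then $R(\mu,\kappa)$ is the total space of a $T_\alpha$-equivariant vector bundle with an invariant nondegenerate quadratic form $q$. As a $T_\alpha$-variety, $R(s\mu,\kappa)$ is isomorphic to $\{q=1\}$.*

*Proof.* Grade $\mathfrak g$ by the product with $\alpha$. Then $\mathfrak g_{-2}=\mathbb Cf$, and we normalise $v_{s\mu}=fv_\mu$. By (3.1), the element $u^+(1)$ maps $R(s\mu,\kappa)$ isomorphically onto the subvariety of $R(\mu,\kappa)$ where $p_{s\mu}/p_\mu=1$. It remains to exhibit this function as a quadratic form on a vector bundle.

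The rule $[A,B]=\omega(A,B)f$ defines a symplectic form on $\mathfrak g_{-1}$. Split $\mathfrak g_{-1}=\mathfrak u^+\oplus\mathfrak u^-$ into positive and negative root spaces. Both summands are isotropic, because $\alpha$ is simple.

Let $R^0\subset R(\mu,\kappa)$ be the fixed locus of $\alpha^\vee$. The roots that parametrise $C^\kappa$ and $C_\mu$ in (1.1) all have degree at most $0$. So $\alpha^\vee$ contracts $R(\mu,\kappa)$ onto $R^0$. The fibre over $p\in R^0$ consists of the points that can be written in both forms
$$e^Ap=e^{B+tf}p,\qquad A\in\mathfrak u^+,\ B\in\mathfrak u^-,\ t\in\mathbb C. \tag{3.2}$$
At such a point $p_{s\mu}/p_\mu=t$, since the weight $\mu-\alpha$ can be reached from $\mu$ only by $f$.

The stabiliser of $p$ in the Heisenberg group $\exp(\mathfrak g_{-1}\oplus\mathfrak g_{-2})$ has a graded Lie algebra not containing $f$. It is therefore $\exp(\mathfrak l_p)$ for an isotropic subspace $\mathfrak l_p\subset\mathfrak g_{-1}$.

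Of two roots $\beta$ and $-\alpha-\beta$ of degree $-1$, exactly one has a root space stabilising $\kappa$. Thus $\mathfrak l_\kappa$ is Lagrangian. Now $p=e^{A_0}\kappa=e^{B_0}\mu$, where $A_0$ and $B_0$ are sums of positive and of negative root vectors of degree $0$, respectively. The element $e^{A_0}$ preserves $\mathfrak u^+$, and $e^{B_0}$ preserves $\mathfrak u^-$. Hence $\mathfrak l_p$ is Lagrangian, and the dimensions of $\mathfrak l_p\cap\mathfrak u^\pm$ do not depend on $p$. We obtain a vector bundle with fibres
$$E_p=\mathfrak l_p\big/\big(\mathfrak l_p\cap\mathfrak u^++\mathfrak l_p\cap\mathfrak u^-\big).$$

By the group law, (3.2) holds exactly when $A-B\in\mathfrak l_p$ and $t=\frac12\omega(A,B)$. So $A-B\mapsto e^Ap$ is a bijective morphism $E\to R(\mu,\kappa)$, and hence an isomorphism of smooth varieties. It turns $p_{s\mu}/p_\mu$ into $q(A-B)=\frac12\omega(A,B)$. This is the familiar Maslov form of three Lagrangians [LV80].

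Since $\mathfrak l_p$ is isotropic, the polar form of $q$ on $A-B$ and $A'-B'$ equals $\omega(A,B')$. If it vanishes for all $A'-B'\in\mathfrak l_p$, then $A\in\mathfrak l_p^\perp=\mathfrak l_p$, and so also $B\in\mathfrak l_p$. Hence $q$ is nondegenerate on $E_p$. ∎

### 3.2 Proof of Theorem 3.1

We use descending induction on $\nu$; the case of the highest weight is trivial. Put $r=r(\mu,\nu)$. The ideal $I(\mu,\nu)$ has height $r$, so for the second assertion it suffices to find $r$ homogeneous generators.

Choose a simple root with $(\nu,\alpha)=-1$ and put $\kappa=s\nu$. If $(\mu,\alpha)\le0$, then no frame for $(\mu,\nu)$ or $(s\mu,\kappa)$ contains $\alpha$. So $s$ matches these frames, and Lemma 3.2 completes the step.

Now let $(\mu,\alpha)=1$, and put $I_0=I(\mu,\kappa)$ and $I_1=sI(s\mu,\kappa)$. The frames for $(\mu,\nu)$ avoiding $\alpha$ are the $s$-images of the frames for $(s\mu,\kappa)$. If $\Theta$ is a frame for $(\mu,\kappa)$, each $\beta\in\Theta$ satisfies $(\beta,\alpha)\ge0$, because $\mu-\beta\in\Lambda$. These products add up to $0$, so they all vanish. The frames for $(\mu,\nu)$ containing $\alpha$ are therefore the sets $\Theta\cup\{\alpha\}$.

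By Lemma 2.2(2), $\alpha$ is a nonzerodivisor modulo $I_0$ and modulo $I_1$. By induction, $I_0+(\alpha)$ is a complete intersection, and hence unmixed. Its minimal primes are the ideals $(\Theta,\alpha)$. Each of them contains $(\Theta')$ only for $\Theta'=\Theta$, again by Lemma 2.2(2). So $I_0+(\alpha)$ is the intersection of these primes, and
$$I(\mu,\nu)=I_1\cap\big(I_0+(\alpha)\big). \tag{3.3}$$

*The cohomology.* By induction, $H^*_{T_\alpha}(R(\mu,\kappa))=S/(I_0+(\alpha))$. The divisor in Lemma 3.2(3) has equivariant class $\pm\alpha$. Both the divisor and its complement have only even equivariant cohomology, so the Gysin sequence becomes
$$0\to S/I_1\xrightarrow{\ \pm\alpha\ }H^*_T(R(\mu,\nu))\to S/(I_0+(\alpha))\to0 .$$
It follows that $H_T^*(R(\mu,\nu))=S/J$, where
$$(J:\alpha)=I_1,\qquad J+(\alpha)=I_0+(\alpha).$$
Clearly $J$ is contained in the ideal (3.3). Conversely, write an element of (3.3) as $j+\alpha g$ with $j\in J$. Then $\alpha g\in I_1$, so $g\in I_1$ and $\alpha g\in J$. Hence $J=I(\mu,\nu)$.

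*The generators.* If $R(s\mu,\kappa)$ is empty, then $J=I_0+(\alpha)$ and we are done. Otherwise choose homogeneous $f_1,\dots,f_{r-1}\in J$ that agree modulo $\alpha$ with generators of $I_0$. Then $J=(f_1,\dots,f_{r-1})+\alpha I_1$.

By Lemma 3.3, the Borel construction of $R(s\mu,\kappa)$ for $T_\alpha$ is, up to homotopy, a sphere bundle over that of $R(\mu,\kappa)$. The cohomology $S/(I_0+(\alpha))$ of the base is even and torsion free. So the base has $H^1(-;\mathbb F_2)=0$, and the bundle is orientable. The kernel of the pullback is therefore generated by an Euler class $e$. As $s$ acts trivially on $S/(\alpha)$, this says that
$$I_1+(\alpha)=(f_1,\dots,f_{r-1},e,\alpha),$$
where we may choose $e\in I_1$. Since $\alpha$ is a nonzerodivisor modulo $I_1$, the graded Nakayama lemma gives $I_1=(f_1,\dots,f_{r-1},e)$. Therefore $J=(f_1,\dots,f_{r-1},\alpha e)$. ∎

## 4. The Ext-algebra of $\bigoplus M(\mu)$

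For $I=I(\mu,\nu)$ put
$$\mathcal N(\mu,\nu)=\operatorname{Hom}_{\mathbb Z}(I/S_+I,\mathbb Z).$$
By Theorem 3.1 this is a lattice of rank $r(\mu,\nu)$. The dual of a generator of polynomial degree $i$ is given the *homological degree* $2i-1$.

**Lemma 4.1.** *Let $\mu\ge\kappa\ge\nu$, and put $I'=I(\mu,\kappa)$ and $I''=I(\kappa,\nu)$. Over $\mathbb Q$ we have $I\subset I'+I''$ and*
$$(I'+I'')/S_+(I'+I'')=I'/S_+I'\oplus I''/S_+I''.$$

*Proof.* By Lemma 2.2(3), the generators of $I'$ and $I''$ together form a regular sequence over $\mathbb Q$. This gives the equality. By the Künneth spectral sequence it also shows that the rational equivariant cohomology of $R(\mu,\kappa)\times R(\kappa,\nu)$ is $S_{\mathbb Q}/(I'+I'')$. The inclusion follows by pulling back along (1.2). ∎

Dualising the resulting map $I/S_+I\to I'/S_+I'\oplus I''/S_+I''$, we obtain linear maps
$$\iota':\mathcal N(\mu,\kappa)_{\mathbb Q}\to\mathcal N(\mu,\nu)_{\mathbb Q},\qquad \iota'':\mathcal N(\kappa,\nu)_{\mathbb Q}\to\mathcal N(\mu,\nu)_{\mathbb Q}.$$
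We extend them multiplicatively to the exterior algebras.

**Theorem 4.2 (Product theorem).** *The maps $\iota'$ and $\iota''$ preserve the lattices. For $\mu\ge\nu$ there are isomorphisms*
$$\operatorname{Ext}^*(M(\nu),M(\mu))\cong\textstyle\bigwedge\mathcal N(\mu,\nu)_{\mathbb C}$$
*taking $\operatorname{Ext}^k$ to homological degree $\ell(\mu,\nu)-k$. Under them, the Yoneda product of $a\in\bigwedge\mathcal N(\mu,\kappa)_{\mathbb C}$ and $b\in\bigwedge\mathcal N(\kappa,\nu)_{\mathbb C}$ is*
$$a\cdot b=\iota'(a)\wedge\iota''(b).$$
*The same description holds over $\mathbb Z$ for the sheaves $j_{\mu!}\mathbb Z[d_\mu]$.*

*Proof.* We work over $\mathbb Z$ and use (1.3). The first step is the minuscule case of the convolution formula of [ES23], for which we include a short argument.

*Step 1: composition is $m_*$.* Let $\mathcal F$ be a complex constructible along the cells. Then $R\operatorname{Hom}(\mathcal F,\nabla_\nu)$ is dual to the stalk $\mathcal F_\nu$. This stalk equals $R\Gamma(C^\nu,\mathcal F)$, because a cocharacter contracts $C^\nu$ to $\nu$. By (1.1), the restriction of $\nabla_\mu$ to $C^\nu$ is the direct image of the constant sheaf on $R(\mu,\nu)$. Hence
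$$(\nabla_\mu)_\nu=R\Gamma(R(\mu,\nu)),\qquad \operatorname{Hom}(\nabla_\mu,\nabla_\nu[-i])=H_i(R(\mu,\nu)). \tag{4.1}$$

The map $\varphi_\kappa$ sends $C^\kappa\times R(\kappa,\nu)$ into $C^\nu$, and $\varphi_\kappa^*\mathcal F$ is canonically pulled back from $C^\kappa$. Restriction thus gives a map
$$\mathcal F_\nu\to\mathcal F_\kappa\otimes R\Gamma(R(\kappa,\nu)),$$
natural in $\mathcal F$. Each $b\in H_i(R(\kappa,\nu))$ therefore defines a natural transformation $\operatorname{Hom}(-,\nabla_\kappa)\to\operatorname{Hom}(-,\nabla_\nu[-i])$.

For $\mathcal F=\nabla_\kappa$ the restriction map is the identity. By Yoneda's lemma, the transformation is composition with $b$. For $\mathcal F=\nabla_\mu$ the restriction map is $m^*$. So the product of $a$ and $b$ is $m_*(a\times b)$.

*Step 2: computation of $m_*$.* Let $R=R(\mu,\nu)$. The Eilenberg–Moore spectral sequence converging to $H^*(R)$ starts from $\operatorname{Tor}^S(S/I,\mathbb Z)$. By Theorem 3.1 this is the exterior algebra on $\operatorname{Tor}_1=I/S_+I$. The classes in $\operatorname{Tor}_1$ are permanent cycles, so the multiplicative spectral sequence degenerates.

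We obtain an embedding $\sigma:I/S_+I\to H^{\mathrm{odd}}(R)$ that lowers degrees by one and is natural for $T$-equivariant maps. The ring $H^*(R)$ is torsion free, so its odd classes square to zero. Thus $\sigma$ induces an isomorphism $\bigwedge(I/S_+I)\cong H^*(R)$.

Over $\mathbb Q$ the same applies to $R(\mu,\kappa)\times R(\kappa,\nu)$. Write $g\in I$ as $g'+g''$ with $g'\in I'$ and $g''\in I''$. Naturality for $m$ and for the two projections gives
$$m^*\sigma(g)=\sigma(g')\otimes1+1\otimes\sigma(g'').$$
The map $m^*$ is defined over $\mathbb Z$, and the image of $\sigma$ is a direct summand. So $\iota'$ and $\iota''$ are integral. Since $m^*$ is a ring homomorphism, dualising gives the formula.

A different Koszul sign convention would multiply the product of $\bigwedge^p$ and $\bigwedge^{p'}$ by $(-1)^{pp'}$. This is absorbed by rescaling $\bigwedge^p$ by $(-1)^{p(p-1)/2}$. ∎

## 5. Special cases: Grassmannians and spinor varieties

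From now on the coefficients are $\mathbb C$, and $S$ means $S\otimes\mathbb C$.

Let $\Lambda$ be the set of weights of $\bigwedge^n\mathbb C^N$ (type $A$) or of a half-spin representation of $\mathfrak{so}_{2N}$ (type $D$). Write $\mu-\nu=\sum_t\gamma_t\varepsilon_t$ with $\gamma_t\in\{0,\pm1\}$, and put
$$h(t)=\gamma_1+\dots+\gamma_t.$$
Then $\mu\ge\nu$ exactly when $h\ge0$. In type $A$, $h(N)=0$ and $h(t)$ counts the boxes on the $t$-th diagonal of the skew diagram between $\nu$ and $\mu$. In type $D$, $h(N)$ is even.

A *strip of level $i\geq1$* is a maximal interval $[a,b]\subset\{1,\dots,N\}$ on which $h\ge i$. It is *admissible* unless $b=N$ and $i$ is even. In type $A$ all strips are admissible.

For $\mu\ge\kappa\ge\nu$ the functions $h$ add. So each strip $x$ of $(\mu,\kappa)$ or of $(\kappa,\nu)$ lies in a unique strip $\hat x$ of $(\mu,\nu)$ of the same level.

**Theorem 5.1.** *The space $\operatorname{Ext}^*(M(\nu),M(\mu))$ is the exterior algebra on classes $\eta_x$ indexed by the admissible strips. A strip of level $i$ has homological degree $2i-1$. The Yoneda product is*
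$$(\eta_{x_1}\wedge\dots\wedge\eta_{x_p})\cdot(\eta_{y_1}\wedge\dots\wedge\eta_{y_q})=\eta_{\hat x_1}\wedge\dots\wedge\eta_{\hat x_p}\wedge\eta_{\hat y_1}\wedge\dots\wedge\eta_{\hat y_q},$$
*where the class of an inadmissible strip is read as $0$.*

*Proof.* A frame matches every down step $t$ of $h$ with an earlier up step $t'$, by the root $\varepsilon_{t'}-\varepsilon_t$. It matches the remaining up steps with each other, by roots $\varepsilon_{t'}+\varepsilon_t$. So there are $r(\mu,\nu)$ admissible strips, and the number of frames is the product of their levels.

Define
$$c_t(z)=\prod_{t'\le t}(1+\varepsilon_{t'}z)^{\gamma_{t'}}=\sum_ic_{t,i}z^i,\qquad c_{N+1}=c_N .$$
On the zero set of a frame, $c_t$ is a polynomial of degree at most $h(t)$, and $c_N$ is even. Hence
$$c_{t,i}\in I\ \text{ for } i>h(t),\qquad c_{N,i}\in I\ \text{ for odd } i. \tag{5.1}$$
For an admissible strip $x=[a,b]$ of level $i$, put
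$$f_x=c_{b+1,i},\qquad g_x=c_{b+1,i}-c_{a-1,i}.$$
Both lie in $I$.

*The $f_x$ generate $I$.* Consider a common zero of the $f_x$. Inductively, $c_{t-1}$ is the product of the factors $1+\varepsilon_{t'}z$ over $h(t-1)$ unmatched up steps. At a down step $t$, the corresponding $f_x$ takes the value $\prod(\varepsilon_{t'}-\varepsilon_t)$, so one more step can be matched. At the end $c_N$ is even, so the remaining steps pair off with opposite values.

The common zero set is therefore the union of the subspaces defined by the frames. The number of these subspaces is the product of the degrees of the $f_x$. By Bézout's theorem the complete intersection $(f_x)$ is generically reduced. Hence it is reduced and equals $I$.

*The $g_x$ form a basis of $I/S_+I$.* We claim that
$$c_{t,i}\equiv c_{t-1,i}\pmod{S_+I}\qquad\text{if } h(t-1)<i\text{ and }h(t)<i. \tag{5.2}$$
Indeed, according to the value of $\gamma_t$ the difference is $0$, $\varepsilon_tc_{t-1,i-1}$ or $-\varepsilon_tc_{t,i-1}$, and (5.1) applies. So $g_x\equiv f_x-f_{x'}$, where $x'$ is the preceding strip of the same level. If there is none, then $g_x\equiv f_x$. This change of basis is unitriangular. Let $(\eta_x)$ be the basis dual to $(g_x)$.

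*The maps $\iota'$ and $\iota''$.* Mark the data of $(\mu,\kappa)$ and $(\kappa,\nu)$ by one and two primes. Then $c_t=c'_tc''_t$. In both cases of (5.1), the mixed terms of this product lie in $S_+(I'+I'')$, so $c_{t,i}\equiv c'_{t,i}+c''_{t,i}$. Telescoping with (5.2) gives
$$g_x\equiv\sum_{\hat y=x}g'_y+\sum_{\hat y=x}g''_y .$$
Thus $\iota'$ and $\iota''$ send $\eta_y$ to $\eta_{\hat y}$, and Theorem 4.2 finishes the proof. ∎

**Example 5.2.** Let $n=2$ in type $A$. Up to scalars, the classes of [Kla10] are as follows: $\mathrm{Id}$ is the empty monomial, $F$ and $\widetilde F$ are strips of level one, and $J$ is the product of two such strips. The class $G$ is a strip of level two, and $K$ is its product with the strip of level one. For instance, $F\cdot\widetilde F$ vanishes exactly when its two strips merge.

# Part II. $A_\infty$-structure

## 6. General results

### 6.1 Linkage categories

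We call the grading of $S$ the *internal* grading. For $\mu\ge\nu$ let $K(\mu,\nu)$ be the Koszul complex on minimal homogeneous generators of $I(\mu,\nu)$. Its $S$-dual lies in cohomological degrees $0,\dots,r(\mu,\nu)$. The term of degree $0$ has a canonical generator $e_{\mu\nu}$.

**Definition 6.1.** A *linkage category* is a strictly unital $S$-linear $A_\infty$-category $\mathcal E$ with object set $\Lambda$ such that:

1. the complex $\hom(\mu,\nu)$ is $\operatorname{Hom}_S(K(\mu,\nu),S)$ for $\mu\ge\nu$, and zero otherwise;
2. all operations preserve the internal grading;
3. the product of $e_{\mu\kappa}$ and $e_{\kappa\nu}$ is $e_{\mu\nu}$.

Its *fibre* is $\mathcal E\otimes_S\mathbb C$, graded by the sum of the cohomological and the internal degree.

Internal degrees are even, so the fibre is an $A_\infty$-category. It has $m_1=0$.

**Theorem 6.2 (Rigidity theorem).** *Linkage categories exist, and any two are $S$-linearly quasi-equivalent by an equivalence fixing the objects. The fibre of any linkage category is a minimal model of the dg category formed by the $\nabla_\mu$.*

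By Section 1.2, the opposite of the fibre is then the $A_\infty$-algebra of extensions of the modules $M(\mu)[d_\mu]$. So any solution of the Stasheff identities subject to Definition 6.1 yields parabolic category $\mathcal O$.

### 6.2 Existence

Put $L_\mu=IC(\overline{C_\mu})[-d_\mu]$ and $L=\bigoplus L_\mu$. We use two known facts.

**Formality.** The block is Koszul, and its graded Verma modules have linear projective resolutions [BGS96, Theorem 1.1.3 and §3.11]. So the dg algebra $R\operatorname{Hom}(L,L)$ and its modules $R\operatorname{Hom}(L,\nabla_\mu)$ carry a second grading with diagonal cohomology, and they are simultaneously formal. As $L$ generates the derived category, the dg category of the $\nabla_\mu$ is computed by graded projective resolutions of the $\operatorname{Ext}^*(L,L)$-modules $\operatorname{Ext}^*(L,\nabla_\mu)$.

**Parity.** Call a $T$-equivariant complex *$!$-even* if all its $!$-restrictions to cells are sums of even shifts of constant sheaves. The $L_\mu$ are $!$-even and have even stalks [KL80]. For $!$-even $\mathcal F$, the $S$-module $\operatorname{Ext}_T^*(L,\mathcal F)$ is even and free, and its reduction modulo $S_+$ is $\operatorname{Ext}^*(L,\mathcal F)$. Moreover, restriction to the open cell of $\overline{C_\nu}$ gives a surjection $\operatorname{Ext}^*_T(L_\nu,\mathcal F)\to H_T^*(j_\nu^!\mathcal F)$. See [JMW14, §2.2].

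A $!$-even complex is an iterated extension of even shifts of the $\nabla_\mu$. The equivariant form of (4.1) and Theorem 3.1 show that its equivariant stalk cohomology is even. Hence both $\operatorname{Ext}_T^*(L,-)$ and equivariant stalk cohomology take triangles of $!$-even complexes to short exact sequences.

Given a $!$-even complex $\mathcal F$, choose a map to $\mathcal F$ from a sum of even shifts of the $L_\nu$ that lifts a basis of each $H_T^*(j_\nu^!\mathcal F)$. Its cocone is $!$-even and has smaller support. Starting from $\nabla_\mu$ and repeating, we obtain a finite complex $Q_\mu$ of sums of even shifts of the $L_\nu$ with two properties.

- Applying $\operatorname{Ext}_T^*(L,-)$ to $Q_\mu$ gives a projective resolution of $D_\mu=\operatorname{Ext}^*_T(L,\nabla_\mu)$ over $A=\operatorname{Ext}^*_T(L,L)$.
- The equivariant stalks of $Q_\mu$ at $\nu$ form a free resolution of $S/I(\mu,\nu)$.

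Form the $S$-linear dg category of these projective resolutions. Its morphism complexes are bounded and $S$-free. By formality, its reduction modulo $S_+$ is a model for the dg category of the $\nabla_\mu$.

The module $\operatorname{Ext}_T^*(L,\nabla_\nu)$ is the $S$-dual of the stalk of $L$ at $\nu$. So the morphism complex from $Q_\mu$ to $Q_\nu$ is homotopy equivalent to $\operatorname{Hom}_S(K(\mu,\nu),S)$ for $\mu\ge\nu$, and it is acyclic otherwise. We pass to the directed subcategory and apply homotopy transfer. This gives an $A_\infty$-category $\mathcal E_0$ satisfying (1) and (2).

For degree reasons, the product of $e_{\mu\kappa}$ and $e_{\kappa\nu}$ is a scalar multiple of $e_{\mu\nu}$. The scalar can be computed in the fibre, and it is nonzero by Theorem 4.2. Rescale the morphism complexes so that it equals $1$ whenever $\mu$ is the highest weight. Associativity in the fibre then makes all the scalars $1$. So $\mathcal E_0$ is a linkage category with the correct fibre.

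### 6.3 Uniqueness

The argument adapts the construction of Braden and MacPherson [BM01] and Fiebig's localisation of modules with Verma flags [Fie08]. Let $\mathcal E$ be any linkage category.

A *flag object* is a twisted complex $P=(\bigoplus V_\mu\otimes\mu,\tau)$. Here the $V_\mu$ are graded free $S$-modules of finite rank in cohomological degree $0$, and $\tau$ has internal degree $0$. Put $\Gamma(P)=\bigoplus V_\mu$.

Morphism complexes between flag objects lie in nonnegative degrees, and $\hom^0(P,P')$ consists of the triangular maps $\Gamma(P)\to\Gamma(P')$. For $j>0$ the module $\hom^j(\mu,\nu)$ is generated in negative internal degrees. Consequently, an operation with an input of positive cohomological degree has no component in $\hom^0$. So composition in degree $0$ is composition of maps.

The complex $\operatorname{Hom}_S(\hom(P,\nu),S)$ is filtered by the complexes $V_\mu\otimes K(\mu,\nu)$. It therefore has homology only in degree $0$. We call this homology the *stalk* $P_\nu$. It is naturally a quotient of $\Gamma(P)$, and
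$$P_\nu\ \text{ has a filtration with subquotients }\ V_\mu\otimes S/I(\mu,\nu). \tag{6.1}$$

Over the fraction field $\mathbb F$ of $S$, distinct objects of $\mathcal E$ become orthogonal. Hence $\Gamma(P)_{\mathbb F}=\bigoplus_\nu(P_\nu)_{\mathbb F}$. Let $\mathcal L$ be the category of graded free $S$-modules with a decomposition of the generic fibre indexed by $\Lambda$. We regard $\Gamma(P)$ as an object of $\mathcal L$.

**Lemma 6.3.** *For flag objects, $H^0\hom(P,P')=\operatorname{Hom}_{\mathcal L}(\Gamma(P),\Gamma(P'))$.*

*Proof.* The statement holds over $\mathbb F$, where flag objects split. So a morphism in $\mathcal L$ is a closed element of $\hom^0(P,P')_{\mathbb F}$ whose matrix has entries in $S$. It lies in $\hom^0(P,P')$, and it is closed there because $\hom^1(P,P')$ is torsion free. ∎

Call $P$ *projective* if all its stalks are free. Then $\hom(P,P')$ has cohomology only in degree $0$, for every flag object $P'$.

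**Lemma 6.4.** *Let $\mathcal E$ and $\mathcal E'$ be linkage categories, and let $P$ be projective over $\mathcal E$. There is a projective $P'$ over $\mathcal E'$ with the same modules $V_\mu$ such that $\Gamma(P')\cong\Gamma(P)$ in $\mathcal L$.*

*Proof.* For an upper set $\Omega\subset\Lambda$, let $P^\Omega$ be the quotient of $P$ that keeps the $V_\mu$ with $\mu\in\Omega$. Suppose that we have constructed $P'^{\,\Omega}$ with the same $V_\mu$, with free stalks on $\Omega$, and with $\Gamma(P'^{\,\Omega})=\Gamma(P^\Omega)=:\Gamma$ in $\mathcal L$. Let $\nu$ be maximal outside $\Omega$. Write the two stalks at $\nu$ as
$$M=(P^\Omega)_\nu=\Gamma/J,\qquad M'=(P'^{\,\Omega})_\nu=\Gamma/J'.$$

We first show that $J_{\mathfrak q}=J'_{\mathfrak q}$ for every prime $\mathfrak q$ of height one. By (6.1), both localised stalks vanish unless $\mathfrak q=(\beta)$ for a positive root $\beta$ with $\mu=\nu+\beta\in\Lambda$. In that case (6.1) gives $M_{\mathfrak q}=(V_\mu/\beta V_\mu)_{\mathfrak q}$. It also gives $(P_\mu)_{\mathfrak q}=(V_\mu)_{\mathfrak q}$, because $\mu+\beta\notin\Lambda$.

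Composition of $\hom(P^\Omega,\mu)$ with $\hom(\mu,\nu)$ dualises to a map $M\to P_\mu/\beta P_\mu$, compatible with the surjections from $\Gamma$. This map is surjective, so it is bijective at $\mathfrak q$ by comparison of lengths. Therefore $J_{\mathfrak q}$ is the kernel of $\Gamma_{\mathfrak q}\to(P_\mu/\beta P_\mu)_{\mathfrak q}$.

Since $P_\mu$ is free, it is the image of $\Gamma$ in the $\mu$-th summand of $\Gamma_{\mathbb F}$. So this kernel depends only on the object $\Gamma$ of $\mathcal L$. The same description applies to $J'_{\mathfrak q}$, which proves the claim.

The exact sequence
$$0\to V_\nu\to P_\nu\to M\to0 \tag{6.2}$$
shows that the torsion module $M$ has projective dimension at most one. So all its associated primes have height one. The image of $J'$ in $M$ vanishes at these primes, and hence $J'\subset J$. By (6.1), $M$ and $M'$ have the same Hilbert series. Thus $J=J'$.

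Now $H^1\hom(P'^{\,\Omega},V_\nu\otimes\nu)=\operatorname{Ext}^1_S(M,V_\nu)$. A suitable cocycle therefore extends $P'^{\,\Omega}$ to a flag object on $\Omega\cup\{\nu\}$ whose stalk at $\nu$ is the extension (6.2). The stalks on $\Omega$ do not change. For both categories, the new value of $\Gamma$ is the fibre product $\Gamma\times_MP_\nu$. This completes the induction. ∎

*Proof of Theorem 6.2.* By Section 6.2, it remains to compare $\mathcal E_0$ with an arbitrary linkage category $\mathcal E'$.

Since $L_\mu$ is $!$-even, the projective $A$-module $\operatorname{Ext}^*_T(L,L_\mu)$ is filtered by one copy of $D_\mu$ and shifts of modules $D_\kappa$ with $\kappa<\mu$. It therefore corresponds to a flag object $P(\mu)$ over $\mathcal E_0$. The stalks of $P(\mu)$ are the equivariant stalks of $L_\mu$, so $P(\mu)$ is projective.

Let $P'(\mu)$ be its partner from Lemma 6.4, and put $P=\bigoplus P(\mu)$ and $P'=\bigoplus P'(\mu)$. By triangularity, $P$ and $P'$ generate the respective categories of twisted complexes.

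The algebra $\hom(P,P)$ and its modules $\hom(P,\nu)$ have cohomology only in degree $0$, and the same holds for $P'$. By Lemma 6.3 these cohomology algebras and modules agree. By Morita theory, both $\mathcal E_0$ and $\mathcal E'$ are $S$-linearly quasi-equivalent to the dg category of derived morphisms between the graded modules $\operatorname{Hom}_{\mathcal L}(\Gamma(P),\Gamma(\nu))$ over $\operatorname{End}_{\mathcal L}(\Gamma(P))=A$.

The morphism complexes of both linkage categories are bounded and free. So the equivalence passes to the fibres. ∎

## 7. Explicit computation of the structure in types $A$ and $D$

We return to the notation of Section 5. For $\mu\ge\nu$, let $W(\mu,\nu)$ be the free graded commutative $\mathbb C$-algebra on the nonconstant coefficients of the polynomials
$$b_t(z)=1+\sum_{i=1}^{\min(h(t-1),\,h(t))}b_{t,i}z^i,\qquad \xi_t(z)=\sum_{i=1}^{h(t)}\xi_{t,i}z^i\qquad(1\le t\le N),$$
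$$b_{N+1}(z)=1+\sum_{0<2i\le h(N)}b_{N+1,2i}z^{2i}.$$
Here $b_{t,i}$ has degree $2i$ and $\xi_{t,i}$ has degree $2i-1$. Define a derivation $d$ vanishing on the $b_t$, and algebra maps $\Delta:W(\mu,\nu)\to W(\mu,\kappa)\otimes W(\kappa,\nu)$, by
$$d\xi_t=b_t-b_{t+1},\qquad\Delta b_t=b_t\otimes b_t,\qquad\Delta\xi_t=\xi_t\otimes b_t+b_{t+1}\otimes\xi_t. \tag{7.1}$$

**Theorem 7.1.** *The graded duals of the complexes $W(\mu,\nu)$, with composition dual to $\Delta$, form a dg category quasi-equivalent to that of the $\nabla_\mu$.*

*Proof.* We deform (7.1) over $S$. Put $u_t=1+\varepsilon_tz$ if $\gamma_t=1$, and $w_t=1+\varepsilon_tz$ if $\gamma_t=-1$. In all other cases, including $t=N+1$, these factors are $1$.

On $W_S=S\otimes W$, give $b_{t,i}$ and $\xi_{t,i}$ the internal degree $2i$ and the homological degrees $0$ and $1$, respectively. Set
$$d\xi_t=u_tb_t-w_{t+1}b_{t+1},\qquad \Delta b_t=\theta_t\,b_t'b_t'',\qquad\Delta\xi_t=\xi_t'\,u_t''b_t''+w_{t+1}'b_{t+1}'\,\xi_t''.$$
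Primes refer to the two tensor factors. We take $\theta_t=1+\varepsilon_tz$ if $\gamma'_t=-\gamma_t''\neq0$, and $\theta_t=1$ otherwise.

These formulas respect the bounds on the degrees in $z$. Since $u_t\theta_t=u'_tu''_t$ and $w_t\theta_t=w'_tw''_t$, the series $u_tb_t$ and $w_tb_t$ are group-like. It follows that $\Delta$ is coassociative and commutes with $d$.

The complex $W_S(\mu,\nu)$ is the Koszul complex on the coefficients of the $d\xi_t$. Proceeding from $b_1=1$, these equations eliminate the variables $b_{t+1,i}$ one after another, and give $u_tb_t=c_t$ modulo the earlier equations. One equation is left at each down step, together with the odd coefficients of $c_N$. These are the generators $f_x$ of $I(\mu,\nu)$ from Section 5.

So the coefficients form a regular sequence, and $W_S(\mu,\nu)$ is a free resolution of $S/I(\mu,\nu)$. It retracts onto $K(\mu,\nu)$ by a homotopy equivalence preserving $1$.

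We transfer $\Delta$ along these retractions and dualise. Since $\Delta1=1\otimes1$, the result is a linkage category. Its fibre is a minimal model of the dual of $W_S\otimes_S\mathbb C=W$, and Theorem 6.2 applies. ∎

## 8. What remains open

For even-dimensional quadrics and the two exceptional pairs, Theorem 4.2 gives the algebra and Theorem 6.2 characterises the higher multiplications. We have not found closed formulas like (7.1) in these cases.

The product theorem does not extend as stated to all parabolic subalgebras. For the Borel subalgebra of $\mathfrak{sl}_3$, the extensions between the two extreme Verma modules have total dimension $6$, so they do not form an exterior algebra. We do not know what should replace the rings $S/I(\mu,\nu)$ in general.
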